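\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\VE}{V_{\text{\sc e}}}
\newcommand{\vis}{\rightsquigarrow}
\newcommand{\sd}{{\downarrow}}
\newcommand{\wdn}{{\Downarrow}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\key}{\mathrm{key}}

\begin{document}

\title{Parity Games in Monadic Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dawar and Gr\"adel showed that the winning regions of parity games with an unbounded number of priorities are definable in guarded second-order logic. Whether monadic second-order logic (MSO) suffices has remained open.

This article gives a single MSO formula that defines the winning regions of all finite parity games, and another that does so for all finite Rabin games. The proof rests on \emph{pivot games}, which recover a strategy from six bits stored at each position of the arena.

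As a consequence, over finite transition systems the entire modal $\mu$-calculus lies within one fixed level of the monadic quantifier alternation hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

In a parity game, Eve and Adam steer a token through a directed graph whose positions carry integer priorities. The game never ends, and Eve wins if the largest priority that keeps recurring is even. The positions from which she can guarantee this form her winning region.

The cost of \emph{computing} this region fell to quasi-polynomial time in 2017 \cite{CJKLS17,JL17,Leh18}, and recent preprints report polynomial algorithms (see \cite{Poly26} and the references there). What it takes to \emph{describe} the region is a separate question. For each fixed number of priorities there is a formula of the modal $\mu$-calculus, and hence of monadic second-order logic (MSO), but its nesting grows with the number of priorities \cite{EJ91,Wal02}. Dawar and Gr\"adel \cite{DG08} therefore considered games in which the priorities are unbounded and are presented by a preorder on the positions. They defined the winning regions in guarded second-order logic, which can quantify over sets of edges. They also proved that, on finite games, least fixed-point logic defines the winning regions if and only if they are computable in polynomial time. The case of MSO, which quantifies only over sets of positions, has remained unsolved \cite{Sta23}. A polynomial algorithm does not settle it, since the fixed points that simulate an algorithm are not monadic.

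The obstacle is that a strategy is a set of edges. Writing one down takes about $n\log n$ bits in a dense arena with $n$ positions, whereas an MSO formula can guess only a constant number of bits per position. This article shows that a constant number is enough, and so answers the question positively for finite games.

\subsubsection*{Pivot games}
Our method bears some resemblance to the register games of Lehtinen and Boker \cite{Leh18,LB20}. Their idea is to decompose a winning strategy recursively and to let the levels of the recursion share a few registers, so that the bookkeeping does not grow with the depth of the nesting. The registers live in an auxiliary game that can be defined in the target formalism. They need logarithmically many registers, each holding a priority. For MSO the sharing has to go further: all levels must make do with the same few bits at each position.

A \emph{pivot game} is a one-player game with two registers, each holding a set of positions. Its rules depend on a \emph{marking} that gives each position six bits. The marking does not record the level of the recursion to which a bit belongs; the current contents of the registers determine it. We show that the reachable configurations of a pivot game are MSO-definable.

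\subsubsection*{A formula for parity games}
Call a strategy \emph{greedy} if Eve always moves to her least successor in some fixed linear order. The decomposition behind register games yields a greedy winning strategy. Our main technical result is that every greedy strategy can be recovered from the pivot game of a suitable marking, although the order itself need not be definable. One formula can therefore guess a winning strategy and check it. The argument applies unchanged to Rabin games with an unbounded number of pairs.

\subsubsection*{The monadic hierarchy}
Both the fixed-point alternation hierarchy of the $\mu$-calculus \cite{Bra98} and the quantifier alternation hierarchy of MSO over finite graphs \cite{MST02} are strict. Janin and Lenzi \cite{JL01} related their lowest levels, and raised the possibility that the whole $\mu$-calculus fits in a single level of the latter. We prove that over finite transition systems it does.

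\subsubsection*{Of other encodings}
The closest earlier results are Courcelle's encodings of orientations and of edge sets in sparse graphs \cite{Cou95,Cou03}. Our arenas are arbitrary finite graphs. Section~\ref{sec:other} compares the approaches and credits the remaining ingredients.

From \cite{LB20} we take the decomposition of strategies in the proof of Lemma~\ref{lem:greedy}. The logarithmic bound on the register index is not itself invoked.

\section{Parity Games and Monadic Logic}\label{sec:games}

All graphs and structures in this article are finite.

\begin{defi}[Rabin and parity games]
An \emph{arena} is a directed graph $(V,E)$, in which every position has a successor, together with a set $\VE\subseteq V$ of positions that belong to Eve. The other positions belong to Adam. A \emph{play} is an infinite path, built by letting the owner of the current position choose a successor.

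A \emph{Rabin game} is an arena with a family of pairs $(G_i,B_i)$ of subsets of $V$. A set $X\subseteq V$ is \emph{good} if, for some $i$, it meets $G_i$ and avoids $B_i$. Eve wins a play if the set of positions visited infinitely often is good. Her \emph{winning region} consists of the positions from which she has a strategy that wins every play.

A \emph{parity game} is an arena with priorities $\Omega:V\to\mathbb N$, in which a nonempty set is good if its largest priority is even. This is the Rabin game that has, for each even priority $p$ that occurs, the pair $(\{v:\Omega(v)=p\},\{v:\Omega(v)>p\})$.
\end{defi}

A \emph{positional strategy} $\sigma$ assigns a successor to each of Eve's positions. It induces the subgraph $G_\sigma$, which keeps all of Adam's edges and Eve's edges $(v,\sigma(v))$. A \emph{loop} of a graph is a nonempty set $X$ of vertices such that from every vertex of $X$ to every vertex of $X$ there is a nonempty path within $X$. The positions that a play visits infinitely often form a loop.

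\begin{thm}[Positional strategies \cite{Kla94,Zie98}]\label{thm:pos}
In a Rabin game, Eve has a positional strategy $\sigma$ that wins from every position of her winning region $W$. In particular, no edge of $G_\sigma$ leaves $W$, and every loop of $G_\sigma$ within $W$ is good.
\end{thm}

Following \cite{DG08}, we view a parity game as the structure $(V,\VE,E,\preceq,\mathrm{Even})$, where $u\preceq v$ means $\Omega(u)\le\Omega(v)$ and $\mathrm{Even}$ is the set of positions of even priority. The signature does not depend on the number of priorities. We view a Rabin game as a structure with one element for each position and one for each pair. It has the predicates $V$, $\VE$ and $E$, and binary relations for $v\in G_i$ and $v\in B_i$. In both cases a first-order formula $\good(X)$ says that $X$ is good.

MSO extends first-order logic with quantification over sets of elements. We freely use the fact that the transitive closure of an MSO-definable binary relation is MSO-definable.

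\section{Pivot Games}\label{sec:pivot}

This section introduces pivot games and shows that MSO can describe them. They are played on a directed graph $(V,E)$ and do not refer to a winning condition. Their purpose is to turn a few sets of positions into a set of edges.

\subsection{Definitions and Observations}

Informally, some positions are \emph{choosers} and must each select a successor among the \emph{targets}. The game uncovers the targets roughly in order of preference, and a chooser selects the first of its successors to be uncovered. One register holds the targets uncovered so far, and the other holds the targets currently under consideration.

\begin{defi}[Marking]\label{def:marking}
A \emph{marking} is a tuple $M=(H,T,R,U,C_H,C_T)$ of subsets of $V$, with $R\subseteq H$. The elements of $H$ are \emph{choosers}, those of $T$ are \emph{targets}, and those of $R$ are \emph{representatives}. The characteristic functions $\chi_H$ and $\chi_T$ of $C_H$ and $C_T$ give the \emph{colours} of choosers and of targets. A position may be both a chooser and a target; the two roles are independent. For a chooser $e$, let $N(e)$ be the set of its successors in $T$.

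The marking is \emph{proper} if there is a bijection $r:T\to R$ such that $t\in N(r(t))$ for all $t\in T$, and such that the relation
\[
 t\vis y \iff y\in N(r(t))\setminus\{t\}
\]
is acyclic.
\end{defi}

The bijection is not part of the marking, but it can be recovered from it.

\begin{lem}\label{lem:matching}
There is an MSO formula that, for every proper marking, defines the bijection $r$ with the sets of the marking as parameters. In particular, $r$ is unique.
\end{lem}

\begin{proof}
Fix a bijection $r$ as in Definition~\ref{def:marking}. Call $X\subseteq T$ \emph{closed} if $N(r(u))\subseteq X$ for all $u\in X$. We claim that $X$ is closed if and only if
\begin{quote}
for every $Y\subsetneq X$ there are $e\in R$ and $s\in X$ with $N(e)\setminus Y=\{s\}$.
\end{quote}
This condition is expressible in MSO and does not mention $r$.

Suppose that $X$ is closed and $Y\subsetneq X$. By acyclicity, some $s\in X\setminus Y$ has no $\vis$-successor in $X\setminus Y$. Then $N(r(s))\setminus Y=\{s\}$.

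Conversely, assume the condition, and let $Y$ be the union of all closed subsets of $X$, which is closed. If $Y\ne X$, take $e=r(u)$ and $s\in X$ with $N(e)\setminus Y=\{s\}$. We have $u\notin Y$, as otherwise $N(e)\subseteq Y$. Hence $u=s$, and $Y\cup\{s\}$ is a larger closed subset of $X$, a contradiction.

Finally, for $e\in R$ we have $e=r(t)$ if and only if $N(e)\setminus X=\{t\}$ for some closed $X$. Indeed, if $e=r(t)$, take for $X$ the targets reachable from $t$ by a nonempty $\vis$-path. If $e=r(u)$ and $N(e)\setminus X=\{t\}$ with $X$ closed, then $u\notin X$, so $u=t$.
\end{proof}

For a target $y$, let $\sd y$ be the set of targets that have a nonempty $\vis$-path to $y$, and let $\wdn y=\sd y\cup\{y\}$. For a chooser $e$, let
\[
 N^\circ(e)=\begin{cases} N(e)\setminus\{t\} & \text{if } e=r(t),\\ N(e) & \text{if } e\notin R.\end{cases}
\]
We say that a chooser $e$ \emph{locks} a target $y$ if
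\[
 y\in N^\circ(e),\qquad \chi_H(e)=\chi_T(y),\qquad\text{and}\qquad N^\circ(e)\cap\sd y=\emptyset .
\]

\begin{defi}[Pivot game]
Let $M$ be a proper marking. A \emph{configuration} of its pivot game is a pair $(D,S)$ of subsets of $T$. The initial configuration is $(\emptyset,T)$. A target $y$ is \emph{ready} in $(D,S)$ if
\begin{itemize}
\item $y\in U$, and $N(e)\cap D\ne\emptyset$ for every chooser $e$ that locks $y$; or
\item $y\notin U$, and $N^\circ(r(y))\cap S=\emptyset$.
\end{itemize}
In a move, the player picks a ready target $y\in S$ and either
\begin{itemize}
\item \emph{opens} $y$, which leads to $(D,\;S\cap\sd y)$; or
\item \emph{closes} $y$, which leads to $(D\cup\wdn y,\;S\setminus\wdn y)$.
\end{itemize}
The marking \emph{selects} the edge $(e,t)$ if $e\in H$ and $N(e)\cap D=\{t\}$ for some reachable configuration $(D,S)$.
\end{defi}

Reachability between tuples of sets is not in general expressible in MSO. Here it is, because the outcome of a sequence of moves does not depend on their order, and because a ready target stays ready when $D$ grows and $S$ shrinks.

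\begin{lem}\label{lem:pick}
There is an MSO formula $\pick(e,t,M)$ that, for every graph and every proper marking $M$, holds exactly if $M$ selects $(e,t)$.
\end{lem}

\begin{proof}
A move at $y$ removes $y$ from $S$, and $S$ never grows, so no target is played twice. Let $O$ and $C$ be disjoint sets of targets, to be opened and closed respectively, and let $\Pi=O\cup C$. For $X\subseteq\Pi$, put
\[
 D_X=\bigcup_{y\in X\cap C}\wdn y,\qquad
 S_X=\{z\in T\setminus D_X : z\in\sd y\text{ for all } y\in X\cap O\}.
\]
A sequence of moves that opens $X\cap O$ and closes $X\cap C$ ends in $(D_X,S_X)$. Note that $S_{X\cup X'}=S_X\cap S_{X'}$.

Call $X$ a \emph{stage} if $\Pi\setminus X\subseteq S_X$. Call $(O,C)$ \emph{schedulable} if, for every stage $X\ne\Pi$, some $y\in\Pi\setminus X$ is ready in $(D_X,S_X)$ and makes $X\cup\{y\}$ a stage. We claim that the reachable configurations are exactly the pairs $(D_\Pi,S_\Pi)$ with $(O,C)$ schedulable.

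Suppose that $(O,C)$ is schedulable. The empty set is a stage, and applying the definition repeatedly gives a legal sequence of moves that exhausts $\Pi$.

Conversely, let $y_1,\dots,y_m$ be a legal sequence of moves, and let $O$ and $C$ be the targets it opens and closes. Let $X\ne\Pi$ be a stage, let $y_i$ be the first move not in $X$, and let $X_0=\{y_1,\dots,y_{i-1}\}$. Since $X_0\subseteq X$, we have $D_{X_0}\subseteq D_X$ and $S_X\subseteq S_{X_0}$, so $y_i$ is ready in $(D_X,S_X)$. Now consider any $y_j\notin X\cup\{y_i\}$. It lies in $S_X$ because $X$ is a stage, and in $S_{X_0\cup\{y_i\}}$ because it is played after $y_i$. It therefore lies in $S_{X\cup\{y_i\}}$, so $X\cup\{y_i\}$ is a stage. This proves the claim.

By Lemma~\ref{lem:matching}, MSO defines $r$, and hence $\vis$, $\sd$, $N^\circ$, locking, readiness, $D_X$ and $S_X$. The formula $\pick(e,t,M)$ says that $e\in H$ and that $N(e)\cap D_\Pi=\{t\}$ for some schedulable $(O,C)$.
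\end{proof}

\subsection{Examples}

The first example shows what locks are for. The second shows that markings cannot encode arbitrary strategies.

\begin{exa}
Take targets $a,b,c$ and four choosers with
\[
 N(e_1)=\{a,b\},\quad N(e_2)=\{a,c\},\quad N(e_3)=\{b\},\quad N(e_4)=\{c\}.
\]
We want both $e_1$ and $e_2$ to select $a$. Let $R=\{e_1,e_3,e_4\}$, so that $r(a)=e_1$ and the only instance of $\vis$ is $a\vis b$. If $U$ is empty, the player can close $c$ at once, and $e_2$ wrongly selects $c$.

Now let $U=\{c\}$, and give $c$ and $e_2$ the same colour. Then $e_2$ locks $c$, and initially only $b$ is ready. Closing $b$ gives $D=\{a,b\}$, after which $c$ may be closed. Opening $b$ and then closing $a$ gives $D=\{a\}$. Both $e_1$ and $e_2$ now select $a$ and nothing else.
\end{exa}

\begin{exa}
On a complete graph with $n$ positions, all of them Eve's and all with self-loops, there are $n^n$ positional strategies but at most $2^{6n}$ markings. For large $n$, most strategies are not selected by any marking.
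\end{exa}

\section{Pivot Games and Finite Parity Games}\label{sec:main}

We now identify a class of strategies that is large enough to contain a winning one and small enough for markings to encode. We then deduce the formula for the winning regions.

\subsection{Greedy strategies}

\begin{defi}[Greedy function]
Let $(V,E)$ be a directed graph and $H\subseteq V$. A function $f:H\to V$ is \emph{greedy} if, for some linear order on $V$, it maps every $e\in H$ to its least successor.
\end{defi}

The next lemma is implicit in the theory of progress measures \cite{KK91,Jur00}. We prove it with the recursion on strongly connected components that underlies register games \cite{LB20}.

\begin{lem}\label{lem:greedy}
Let $W$ be Eve's winning region in a Rabin game. There is a greedy function $\tau:W\cap\VE\to W$ such that every loop of $G_\tau$ within $W$ is good.
\end{lem}

\begin{proof}
Let $\sigma$ be as in Theorem~\ref{thm:pos}. We order a set $X\subseteq W$ recursively, starting with $X=W$. List the strongly connected components $C_1,\dots,C_m$ of the restriction of $G_\sigma$ to $X$ so that no edge leads from a component to a later one. A component that is not a loop is a single position. A component $C$ that is a loop is good, so it meets $G_i$ and avoids $B_i$ for some $i$. In that case put $C\cap G_i$ first, in any order, followed by $C\setminus G_i$, ordered recursively. Finally, place $V\setminus W$ after $W$.

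By induction, each set $X$ and each component $C$ met in this recursion is an interval of the order, and no edge of $G_\sigma$ leads from it to a position after it. Let $\tau(v)$ be the least successor of $v\in W\cap\VE$. Since $\tau(v)$ comes no later than $\sigma(v)$, it lies in $W$, and no edge of $G_\tau$ leads from such an interval to a position after it either.

Let $Y\subseteq W$ be a loop of $G_\tau$, and let $X$ be the smallest recursively ordered set that contains $Y$. Edges of $G_\tau$ never lead to a later component of $X$, so $Y$ lies within a single component $C$. If $C$ were a single position without a self-loop in $G_\sigma$, all its successors in $G_\sigma$, and hence in $G_\tau$, would come strictly before it, and $Y$ would not be a loop. So $C$ is a loop of $G_\sigma$; let $(G_i,B_i)$ be the pair chosen for it. Then $Y$ avoids $B_i$. By the minimality of $X$, it is not contained in $C\setminus G_i$, so it meets $G_i$.
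\end{proof}

\subsection{Six bits suffice for every greedy function}

The following theorem is the core of the article.

\begin{thm}\label{thm:six}
For every directed graph and every greedy function $f:H\to V$, some proper marking selects exactly the edges $(e,f(e))$ with $e\in H$.
\end{thm}

Fix $f$ for the rest of this subsection. The choosers of the marking are the elements of $H$, and its targets are the elements of $T=f(H)$. Draw an \emph{arc} $t\to y$ between targets if some $e\in H$ has $f(e)=t$ and $y\in N(e)\setminus\{t\}$. Arcs go forward in the linear order that witnesses greediness, so they form an acyclic graph. In this subsection, paths are paths of arcs. We say that $t$ is \emph{below} $y$, and $y$ \emph{above} $t$, if there is a nonempty path from $t$ to $y$. The words minimal, maximal and downward closed refer to this partial order. Observe that
\begin{equation}\label{eq:down}
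 \text{a downward closed set meets $N(e)$ if and only if it contains $f(e)$.}
\end{equation}
The \emph{components} of a set $X\subseteq T$ are the weakly connected components of the graph of arcs induced on $X$.

\subsubsection*{The cells}
We build a forest of subsets of $T$, called \emph{cells}. Its roots are the components of $T$. Each cell $K$ is given a \emph{pivot} $x\in K$, and we write
\[
 K^{<}=\{y\in K: y\text{ is below }x\},\qquad K^{\le}=K^{<}\cup\{x\}.
\]
The \emph{lower children} of $K$ are the components of $K^{<}$, and its \emph{upper children} are the components of $K\setminus K^{\le}$. The following facts hold however the pivots are chosen.

\begin{enumerate}
\item[(F1)] Every target is the pivot of exactly one cell. The cells that contain it are that cell and its ancestors.
\item[(F2)] Every cell is \emph{convex}: a path between two of its elements stays inside it. Indeed, convexity is preserved by intersecting with a downward closed set or with the complement of one, and by passing to a component.
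\item[(F3)] Let $K'$ be an upper child of $K$. A path that starts in $K'$ and ends in $K$ stays in $K'$, because it stays in $K$ and no arc leads from $K'$ to $K^{\le}$ or to another upper child. Since $K$ is connected, some arc leads from $K^{\le}$ into $K'$.
\end{enumerate}

The \emph{anchor} $A(t)$ of a target $t$ is the smallest cell $K$ with $t\in K^{<}$, if there is such a cell. By (F1), we also have:
\begin{enumerate}
\item[(F4)] If $t\in K^{<}$, then $A(t)=K$ or $A(t)\subseteq K^{<}$. In both cases $A(t)^{\le}\subseteq K^{\le}$.
\end{enumerate}

We now choose the pivots and the representatives. To process a cell, we choose its pivot and the representative of that pivot. We then process its lower children recursively, and only afterwards its upper children.

\begin{description}
\item[Representative of a pivot $t$]
If $t$ has an anchor, let $r(t)$ be a chooser with $f(r(t))=t$ such that $N(r(t))\setminus\{t\}$ meets $A(t)^{\le}$. The first arc of a path from $t$ to the pivot of $A(t)$ provides one, by (F2). If $t$ has no anchor, let $r(t)$ be any chooser with $f(r(t))=t$.

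\item[Pivot of a root or of a lower child]
Take any maximal element of the cell.

\item[Pivot of an upper child $K'$ of $K$]
Let $t$ be maximal among the elements of $K^{\le}$ that have an arc into $K'$; there is one by (F3). Its representative has already been chosen. If $N(r(t))$ meets $K'$, let $e=r(t)$. Otherwise, let $e$ be any chooser with $f(e)=t$ such that $N(e)$ meets $K'$. The pivot of $K'$ is a minimal element $y$ of $N(e)\cap K'$, and we set $\key(y)=e$.
\end{description}

\subsubsection*{The marking}
Let $R=r(T)$, and let $U$ be the set of pivots of upper children. The map $r$ is injective because $f(r(t))=t$, and every instance of $\vis$ is an arc. The marking will therefore be proper, whatever the colours.

The \emph{guard} of a chooser $e\notin R$ is $f(e)$. The guard of $r(t)$ is the pivot of $A(t)$; if $t$ has no anchor, $r(t)$ has no guard. We define the colours by
\[
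 \chi_H(e)=\begin{cases}1-\chi_T(g)&\text{if $e$ has guard $g$,}\\0&\text{if $e$ has no guard,}\end{cases}
 \qquad
 \chi_T(y)=\begin{cases}\chi_H(\key(y))&\text{if }y\in U,\\0&\text{otherwise.}\end{cases}
\]
This is not circular. The guard of $\key(y)$, if there is one, is either the target $t=f(\key(y))$ or the pivot of $A(t)$, and both were chosen as pivots before $y$.

The relation $\vis$ contains only some of the arcs. The first lemma says that it sees everything below a pivot within that pivot's own cell.

\begin{lem}\label{lem:visible}
If $K$ is a cell with pivot $x$, then $K^{<}\subseteq\sd x$.
\end{lem}

\begin{proof}
By (F4) and the choice of representatives, every $t\in K^{<}$ has a $\vis$-successor in $K^{\le}$. Following such successors must terminate, and it can only terminate at $x$.
\end{proof}

The second lemma is what allows all levels of the forest to share two colours. A pivot in $U$ is locked from its parent cell, and never from within its own cell.

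\begin{lem}\label{lem:locks}
Let $y$ be the pivot of an upper child $K'$ of $K$.
\begin{enumerate}
\item The chooser $\key(y)$ locks $y$, and $f(\key(y))\in K^{\le}$.
\item If a chooser $e$ locks $y$, then $f(e)\to y$ and $f(e)\notin K'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $e=\key(y)$ and $t=f(e)$. By construction, $t\in K^{\le}$, $y\in N^\circ(e)$, and the colours of $e$ and $y$ agree. Suppose, for a contradiction, that there is some $s\in N^\circ(e)\cap\sd y$.

Either $s=t$ or $t\to s$, and $s$ is below $y$, so $s\in K$ by (F2). Since $y$ is minimal in $N(e)\cap K'$, we have $s\notin K'$. By (F3), $s$ is not in another upper child either. Hence $s\in K^{\le}$.

Take a $\vis$-path from $s$ to $y$, and let $s'\vis z$ be its first step out of $K^{\le}$. By (F2) and (F3), $z\in K'$. So $s'$ is an element of $K^{\le}$ with an arc into $K'$, and it is equal to or above $s$, which is equal to or above $t$. The maximality of $t$ gives $s'=s=t$. Then $z\in N(r(t))\cap K'$, so the construction chose $e=r(t)$. But in that case $s=t\notin N^\circ(e)$, a contradiction.

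(2) Let $u=f(e)$. Suppose first that $u=y$. Then $e\neq r(y)$, because $y\in N^\circ(e)$. So $e\notin R$, its guard is $y$, and its colour differs from that of $y$. This is impossible, so $u\to y$.

Now suppose that $u\in K'$, so that $u\in(K')^{<}$. By Lemma~\ref{lem:visible}, $(K')^{<}\subseteq\sd y$, so $N^\circ(e)$ avoids $(K')^{<}$. In particular $u\notin N^\circ(e)$, which means that $e=r(u)$. By the choice of representatives and (F4), $N^\circ(e)$ contains an element of $A(u)^{\le}\subseteq(K')^{\le}$. This element can only be $y$, and (F4) then forces $A(u)=K'$. So the guard of $e$ is again $y$, and the colours differ, a contradiction.
\end{proof}

Call a configuration $(D,S)$ \emph{faithful} if $D$ and $S$ are disjoint, both $D$ and $D\cup S$ are downward closed, and every component of $S$ is a cell. The initial configuration is faithful.

\begin{lem}\label{lem:faithful}
Let $(D,S)$ be faithful, and let $y$ belong to a component $L$ of $S$.
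\begin{enumerate}
\item The target $y$ is ready if and only if it is the pivot of $L$.
\item If it is, then opening $y$ leads to $(D,L^{<})$, and closing $y$ leads to $(D\cup L^{\le},S\setminus L^{\le})$. Both configurations are faithful.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We distinguish two cases.
\begin{description}
\item[Case of $y$ being the pivot of $L$]
If $y\notin U$, then $y$ is maximal in $L$. Since $L$ is a component of $S$, no arc leads from $y$ into $S$, so $y$ is ready.

If $y\in U$, let $e$ lock $y$. By Lemma~\ref{lem:locks}(2), $f(e)\to y$ and $f(e)\notin L$. As $L$ is a component of $S$, it follows that $f(e)\notin S$. As $D\cup S$ is downward closed, $f(e)\in D$. So $y$ is ready.

\item[Case of $y$ being the pivot of another cell $K'$]
By (F1), $K'$ is a proper descendant of $L$, so it has a parent $K\subseteq L\subseteq S$.

If $K'$ is a lower child, then $y\notin U$ and $A(y)=K$. Hence $N^\circ(r(y))$ meets $K^{\le}\subseteq S$, and $y$ is not ready.

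If $K'$ is an upper child, then $y\in U$. By Lemma~\ref{lem:locks}(1), $\key(y)$ locks $y$ and $f(\key(y))\in S$. Thus $f(\key(y))\notin D$, and by \eqref{eq:down}, $N(\key(y))$ avoids $D$. So $y$ is not ready.
\end{description}

(2) Let $s$ be below $y$, so that $s\in D\cup S$. Suppose that $s\in S$. A path from $s$ to $y$ stays in $D\cup S$, and it avoids $D$ because $D$ is downward closed and $s\notin D$. The path therefore lies in $S$, and $s\in L^{<}$. We have shown that everything below $y$ lies in $D\cup L^{<}$.

Together with Lemma~\ref{lem:visible}, this gives $L^{<}\subseteq\sd y\subseteq D\cup L^{<}$, so the two moves have the stated effects. It also shows that $D\cup L^{<}$ and $D\cup L^{\le}$ are downward closed. Finally, the components of $L^{<}$ are the lower children of $L$, and those of $S\setminus L^{\le}$ are the upper children of $L$ and the other components of $S$.
\end{proof}

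\begin{proof}[Proof of Theorem~\ref{thm:six}]
By Lemma~\ref{lem:faithful}, every reachable configuration $(D,S)$ is faithful. If $N(e)\cap D=\{t\}$, then $t=f(e)$ by \eqref{eq:down}. So the marking selects only edges of $f$.

Conversely, let $t=f(e)$, and let $K_0\supsetneq\dots\supsetneq K_m$ be the cells that contain $t$, so that $t$ is the pivot of $K_m$. For $i=0,\dots,m-1$, the player opens the pivot of $K_i$ if $K_{i+1}$ is a lower child of $K_i$, and closes it otherwise. By Lemma~\ref{lem:faithful}, each of these moves is legal and makes $K_{i+1}$ a component of $S$. At the end $t\notin D$, so $N(e)$ avoids $D$ by \eqref{eq:down}. The player now closes $t$. This adds to $D$ only $t$ and targets below $t$, whereas all other elements of $N(e)$ are above $t$. Hence $N(e)\cap D=\{t\}$, and the edge $(e,t)$ is selected.
\end{proof}

\subsection{A formula for parity games}

It remains to guess a marking and to check the strategy that it selects.

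\begin{thm}\label{thm:main}
There is an MSO formula $\win(x)$ that defines Eve's winning region in every finite parity game, whatever its number of priorities. Likewise, there is an MSO formula that defines Eve's winning region in every finite Rabin game, whatever its number of pairs.
\end{thm}

\begin{proof}
For a set $W$ of positions and a tuple $M$ of six sets, let $G_{W,M}$ be the graph on $W$ that has those edges $(u,v)\in E\cap W^2$ for which $u$ belongs to Adam or $\pick(u,v,M)$ holds. The formula $\win(x)$ says that there are $W$ and $M$ such that $x\in W$ and
\begin{enumerate}
\item every $E$-successor of a position of Adam's in $W$ lies in $W$;
\item every position of $W$ has a successor in $G_{W,M}$;
\item every loop $X$ of $G_{W,M}$ satisfies $\good(X)$.
\end{enumerate}
This is an MSO formula. The parity and Rabin versions differ only in the subformula $\good$.

Suppose that $\win(x)$ holds, with $M$ not necessarily a proper marking. By (2), Eve can always move along an edge of $G_{W,M}$. By (1), every play from $x$ in which she does so is a path of $G_{W,M}$. The positions that it visits infinitely often form a loop, which is good by (3). So Eve wins from $x$.

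Conversely, suppose that $x$ lies in Eve's winning region $W$, which satisfies (1). Take $\tau$ from Lemma~\ref{lem:greedy}, and take the marking $M$ that Theorem~\ref{thm:six} provides for $\tau$. By Lemma~\ref{lem:pick}, $G_{W,M}$ is the restriction of $G_\tau$ to $W$, so (2) and (3) hold.
\end{proof}

Solving Rabin games is NP-complete \cite{EJ99}, so for them definability also has an algorithmic use. A fixed MSO formula can be evaluated in linear time on a structure with unary and binary relations that is given by a clique-width expression of fixed width \cite{CMR00,CE12}. This is not so in general for formulas that quantify over sets of edges.

\begin{cor}
For every fixed $k$, one can decide in linear time whether Eve wins a Rabin game from a given position, if the structure that encodes its arena and its pairs is given by a clique-width expression of width $k$.
\end{cor}

\section{Pivot Games and the Modal \texorpdfstring{$\mu$}{mu}-Calculus}

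A formula is \emph{monadic $\Sigma_k$} if it consists of $k$ alternating blocks of set quantifiers, the first one existential, followed by a first-order formula. Every MSO formula is equivalent to one of this form for some $k$. The usual translation of the $\mu$-calculus into MSO spends a set quantifier on each fixed point, and gives no uniform bound on $k$. Theorem~\ref{thm:main} provides one.

\begin{thm}\label{thm:mu}
There is a constant $k$ such that every formula of the modal $\mu$-calculus is equivalent, over finite transition systems, to a monadic $\Sigma_k$ formula.
\end{thm}

\begin{proof}
Choose $k$ so that the formula $\win(x)$ for parity games can be written as a monadic $\Sigma_k$ formula. Let $\varphi$ be a $\mu$-calculus formula in negation normal form, with distinct bound variables. It holds at a state $s$ if and only if Eve wins the standard model-checking parity game from $(s,\varphi)$ \cite{EJ91,Wil01}.

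The positions of this game are the pairs $(s,\psi)$, where $s$ is a state and $\psi$ is a subformula of $\varphi$ or one of two extra symbols $\top$ and $\bot$. The positions $(s,\top)$ and $(s,\bot)$ are sinks, won by Eve and by Adam respectively. A literal leads to one of them according to its truth value. To avoid dead ends, each $\Diamond$-position has an additional edge to $(s,\bot)$, and each $\Box$-position has one to $(s,\top)$. The owner and the priority of $(s,\psi)$ depend only on $\psi$. For fixed $\psi$ and $\psi'$, the existence of an edge from $(s,\psi)$ to $(s',\psi')$ is a quantifier-free condition on $s$ and $s'$.

The game thus consists of $m$ copies of the state space, where $m$ depends only on $\varphi$, and its relations are quantifier-free definable. We rewrite $\win$ as a formula about the transition system. Each set variable becomes $m$ set variables, one for each copy. Each first-order quantifier becomes a disjunction or conjunction of $m$ first-order quantifiers, and each atom is replaced by its definition. The free variable is placed in the copy of $\varphi$. The number of blocks of set quantifiers is unchanged.
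\end{proof}

Colcombet, Doumane and Kuperberg \cite{CDK25} proved that every MSO formula that is bisimulation invariant over finite transition systems is equivalent, over them, to a $\mu$-calculus formula. The monadic hierarchy therefore collapses on these properties.

\begin{cor}
With $k$ as in Theorem~\ref{thm:mu}, every MSO formula that is bisimulation invariant over finite transition systems is equivalent, over them, to a monadic $\Sigma_k$ formula.
\end{cor}

\section{Other Encodings of Edges}\label{sec:other}

Courcelle used depth-first spanning trees to define every orientation of a graph, or of a hypergraph of bounded rank, when the edges are available as elements \cite{Cou95}. He later showed that quantification over sets of edges can be eliminated on uniformly sparse graphs \cite{Cou03}. With the guarded formula of \cite{DG08}, this gives MSO-definability on each class of uniformly sparse arenas, by a formula that depends on the sparsity. A greedy function is an acyclic orientation of the hypergraph $\{N(e):e\in H\}$. Theorem~\ref{thm:six} removes the bounds on rank and density for such orientations, and the forest of cells plays the part of the depth-first tree.

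The idea of keeping one representative for each target comes from the correspondence between acyclic orientations and certain spanning trees \cite{GZ83}, and from Dhar's burning algorithm \cite{Dha90}. These rely on a given ordering of the edges or vertices to break ties. No such ordering is available in a game where many positions share a priority, and locks serve to replace it. The matching in a proper marking is a uniquely restricted matching in the sense of \cite{GHL01}, where its uniqueness is well known.

Register games, and the Strahler number that characterises the register index \cite{DJT20}, reduce the nesting in a winning strategy to a logarithmic amount. They do not directly give a monadic definition: a position of a register game includes a tuple of priorities, and the length of that tuple grows with the arena. In a pivot game the forest of cells may be arbitrarily deep. Its depth has no effect on the marking because Lemma~\ref{lem:faithful} identifies the pivot of the current cell without knowing its level.

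\section{Conclusions}

We have shown that one MSO formula defines the winning regions of all finite parity games, and that over finite transition systems the modal $\mu$-calculus needs only a bounded number of alternations of set quantifiers. Both results follow from the fact that every greedy function is MSO-definable from six sets. That fact does not mention games, and applies whenever a witness can be obtained by choosing least neighbours in some order.

\subsubsection*{Further open problems}
Our proof is confined to finite arenas. It chooses maximal elements of cells and relies on the forest of cells being finite. Whether Theorems~\ref{thm:main} and~\ref{thm:mu} extend to infinite arenas, even countable ones, is not settled here. We have also made no attempt to minimise the constant in Theorem~\ref{thm:mu}, and it would be interesting to know the least level of the monadic hierarchy that contains the $\mu$-calculus over finite graphs.

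\end{document}
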